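\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[Koike's flatness criterion]{A short proof of Koike's flatness criterion in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koike's codimension two version of Ueda's theorem asserts, in three cases, that the line bundle of a hypersurface is flat near a compact submanifold once certain obstruction classes vanish.
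We prove the torsion case and the exceptional case, without the hypothesis added in later corrections, by a single argument that estimates no Taylor coefficients.
We show that the Diophantine case is false as originally stated, and give a short proof of its corrected form.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth hypersurface of a complex manifold $X$.
Ueda's theory asks when the flatness of the normal bundle $N_{S/X}$ propagates to $\cO_X(S)$.
Here a line bundle is {\it flat} if it has locally constant transition functions with values in $U(1)$.
We give a new proof of the codimension two criterion stated by Koike in \cite{K1}, to the extent that it is true.

We begin with the compact case.
For a compact K\"ahler manifold $C$, let $\cE_0(C)$ be the torsion subgroup of ${\rm Pic}^0(C)$.
Let $\cE_1(C)$ consist of those $E\in{\rm Pic}^0(C)$ for which there is $\alpha>0$ with $d(\cO_C,E^n)\geq(2n)^{-\alpha}$ for all $n\geq1$, where $d$ is Ueda's invariant distance (\S2.2).
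Ueda proved that $\cO_X(S)$ is flat near $S$ if $S$ is compact, $N_{S/X}\in\cE_0(S)\cup\cE_1(S)$, and all his obstruction classes vanish \cite[Theorem 3]{U}.

Koike replaced the compactness of $S$ by that of a hypersurface $C\subset S$, and introduced classes
\[
u_{n,m}(C,S,X)\in H^1(C,N_{S/X}|_C^{-n}\otimes N_{C/S}^{-m}).
\]
They are computed from a system of local defining functions of $S$, and they can depend on it.
Their vanishing is understood for every system, as it is used in \cite{K1} and made explicit in \cite{KO} and \cite[Appendix]{K3} (see Definition \ref{def}).

\begin{theorem}\label{main}
Let $S$ be a smooth hypersurface of a complex manifold $X$, and let $C$ be a smooth compact K\"ahler hypersurface of $S$, with ideal sheaf $I\subset\cO_X$.
Suppose that $N_{S/X}$ is flat near $C$, with transition constants $t_{jk}$, and that $u_{n,m}(C,S,X)=0$ for all $n\geq1$ and $m\geq0$.
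Then $\cO_X(S)$ is flat on a neighborhood of $C$ in $X$ in each of the following cases.
\begin{itemize}
\item[$(i)$] Both $N_{C/S}$ and $N_{S/X}|_C$ belong to $\cE_0(C)$.
\item[$(ii)$] $N_{C/S}=N_{S/X}|_C\in\cE_1(C)$, and
\begin{itemize}
\item[$(*)$] for every $n$ there are local holomorphic functions $z_j$ on $X$, restricting to defining functions of $C$ in $S$, with $t_{jk}z_k\equiv z_j$ modulo $I^n$.
\end{itemize}
\item[$(iii)$] $N_{S/X}|_C\in\cE_0(C)$, and $C$ is the maximal compact analytic subset of a strongly $1$-convex neighborhood in $S$.
\end{itemize}
\end{theorem}

The main theorem of \cite{K1} is this statement without $(*)$.
That is the one point at which we prove less, and the loss cannot be avoided.

\begin{theorem}\label{counter}
If $(*)$ is omitted, case $(ii)$ of Theorem \ref{main} is false, already for an elliptic curve $C$ in a threefold $X$.
\end{theorem}

Let us compare these results with earlier work.
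Koike and Ogawa found mistakes in the proof in \cite{K1}.
The corrected versions, \cite[Theorem 1.4]{KO} and \cite[Appendix]{K3}, assume in addition that $C$ has defining functions in $S$ with constant unitary transitions, and that these are ``of extension type infinity''.
Thus they impose a further hypothesis in case $(i)$ and do not cover case $(iii)$.
An extension of type $(n,0)$ in the sense of \cite[\S3.1]{KO} is a system $\{z_j\}$ as in $(*)$, so $(*)$ is a formal version of their hypothesis.
A related criterion, for flat $N_{C/X}$ in any codimension, is \cite[Theorem 1.1]{K2}.
These proofs follow Ueda: they construct linearizing coordinates coefficient by coefficient and bound them by a majorant series.
So do the recent extensions to singular curves \cite{K4} and to global complete intersections \cite{KT}.

We treat $(i)$ and $(iii)$ together, and do not construct linearizing coordinates.
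The vanishing of the classes shows that $C$ is cut out by formal functions, and we prove that it is then cut out by holomorphic functions (Proposition \ref{fibre}).
For this we write the fibers of a formal map as solutions of one quadratic equation in a Koszul--Dolbeault algebra.
The Koszul complex is exact away from $C$, so the non-compactness of $S$ plays no role, and the equation reduces to finitely many variables.
The general theorems of Artin and Grauert recalled in \S2.1 then take the place of all the majorant series.

The reduction to finitely many variables is Kuranishi's method \cite{Ku}; see \cite{W} for its use with superconnections on compact manifolds.
The form $\eta$ in \S4.1 is the Cauchy--Fantappi\`e--Leray form, written as in \cite{An}.
Obtaining convergence from a parameter space of subvarieties is an idea found in \cite{H}.
In case $(ii)$ the method remains that of Siegel, Ueda and \cite{K2}.
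We shorten it by taking the formal solution first and estimating it afterwards, from a single identity.

The application given in \cite{K1} survives the correction, as was noted in \cite{K2}.
For stronger results, without a Diophantine condition, see \cite{KT}.

\begin{corollary}\label{cor}
Let $p_1,\dots,p_8$ be distinct points on a smooth complete intersection $C_0$ of two quadrics in $\mathbb{P}^3$, and let $X$ be the blow-up of $\mathbb{P}^3$ at these points.
If $N=\cO_{C_0}(2)\otimes\cO_{C_0}(-\sum p_i)$ lies in $\cE_1(C_0)$, then $K_X^{-1}$ has a smooth metric of semi-positive curvature but is not semi-ample.
\end{corollary}

Section 2 collects the tools, and \S3 interprets the classes $u_{n,m}$ as obstructions to lifting sections.
Theorem \ref{main} is proved in \S4.
Section 5 contains the counterexamples and the proof of Corollary \ref{cor}.

\section{Preliminaries}

\subsection{Formal sections and two classical theorems}

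Let $C$ be a compact complex submanifold of a complex manifold $Y$, with ideal sheaf $I$.
We take $C$ connected throughout, since its components can be treated separately.
Sections and cohomology classes are germs along $C$.
Thus $H^q(\cG)$ is the direct limit of $H^q(W,\cG)$ over the neighborhoods $W$ of $C$.
A flat line bundle near $C$ is determined by its monodromy on $C$.
By the maximum principle, this monodromy is determined by the holomorphic bundle on $C$.

A {\it formal section} of a coherent sheaf $\cG$ is an element of $\varprojlim H^0(\cG/I^n\cG)$.
The spaces $H^0(\cG/I^n\cG)$ have finite dimension, so we may use the {\it Mittag-Leffler principle}: an inverse sequence of non-empty finite-dimensional affine spaces has a non-empty limit.
We say that formal functions $\hat f^1,\dots,\hat f^p$ {\it cut out} $C$ if they vanish on $C$ and $I^N\subset(\hat f^1,\dots,\hat f^p)+I^{N+1}$ for some $N$.

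\begin{theorem}[{Artin \cite[Theorem 1.2]{Ar}}]\label{artin}
Let $G(t)=0$ be a finite system of convergent equations in finitely many variables.
Every formal power series solution $\hat t(s)$ with $\hat t(0)=0$ agrees to any prescribed order with a convergent solution.
\end{theorem}

\begin{theorem}[Grauert]\label{grauert}
Suppose that $C$ is the zero set of a holomorphic map $g$ from a neighborhood of $C$ to $\bC^p$, and let $\cG$ be coherent.
Then $H^1(\cG)\to\varprojlim H^1(\cG/I^n\cG)$ is injective, and every formal section of $\cG$ agrees modulo $I\cG$ with a holomorphic section.
\end{theorem}

This is the theorem on formal functions (\cite{G1}, \cite[Chapter III]{BS}).
Indeed, $g$ maps a smaller neighborhood of $C$ properly to a ball.
That theorem says that $H^q(\cG)=(R^qg_*\cG)_0$ is a finite $\cO_{\bC^p,0}$-module whose completion is $\varprojlim H^q(\cG/I^n\cG)$.

\subsection{Two lemmata on small divisors}

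These are needed only in case $(ii)$.
They are forms of lemmata of Ueda \cite[Lemma 4]{U} and Siegel \cite{S}.
We include proofs, following Ueda for the first and the counting argument of Siegel and Brjuno \cite{Br} for the second.

Fix a finite covering of $C$ by small coordinate balls $U_j$, and concentric balls $U_j'\Subset U_j$ which still cover $C$.
For a flat bundle $E$ with transition constants $e_{jk}$, put
\[
d(\cO_C,E)=\inf_{c_j\in U(1)}\ \max_{j,k}\sup_{U_j'\cap U_k'}|c_j-e_{jk}c_k|.
\]
This defines an invariant distance, which is Lipschitz equivalent to a Euclidean one on ${\rm Pic}^0(C)$ when $C$ is K\"ahler.
For bounded holomorphic functions $h_j$ on $U_j$, put $\|h\|=\max_j\sup_{U_j}|h_j|$.

\begin{lemma}\label{ueda}
There is a constant $K$, independent of $E$ and $h$, such that
\[
d(\cO_C,E)\,\|h\|\leq K\max_{j,k}\sup_{U_j\cap U_k'}|h_j-e_{jk}h_k|.
\]
\end{lemma}

\begin{proof}
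Normalize $\|h\|=1$, and let $\varepsilon$ be the maximum on the right.
Put $\varepsilon_j=1-\sup_{U_j'}|h_j|$.
For a suitable $c_j\in U(1)$, the function $1-\bar c_jh_j$ takes the value $\varepsilon_j$ somewhere on $\overline{U_j'}$.
Its real part is non-negative on $U_j$, so the Borel--Carath\'eodory inequality gives $|h_j-c_j|\leq K_1\varepsilon_j$ on $U_j'$.
Hence $\varepsilon_k\leq K_1\varepsilon_j+\varepsilon$ whenever $U_j'$ meets $U_k'$.
Since the $U_j'$ cover $C$, some $\varepsilon_j$ is at most $\varepsilon$.
By connectedness, all are at most $K_2\varepsilon$.
Thus $|c_j-e_{jk}c_k|\leq(2K_1K_2+1)\varepsilon$.
\end{proof}

\begin{lemma}\label{siegel}
Suppose that $\omega_n\geq(2n)^{-\alpha}$ for $n\geq1$, and that $\omega_{a-b}\leq\omega_a+\omega_b$ for $a>b$.
Let $A(t)=\sum_{n\geq1}A_nt^n$ have non-negative coefficients.
If $\omega_{n-1}A_n$ is at most the coefficient of $t^n$ in $\sum_{l\geq2}(KA)^l$ for every $n\geq2$, then $A$ converges.
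\end{lemma}

\begin{proof}
Iteration bounds $A_n$ by a sum over the rooted plane trees with $n$ leaves whose inner vertices have at least two children.
Such a tree has fewer than $2n$ edges, so there are at most $16^n$ of them.
Taking $K\geq1$, each contributes at most $A_1^nK^{2n}\prod_v\omega_{|v|-1}^{-1}$.
Here $v$ runs over the inner vertices, and $|v|$ is the number of leaves descending from $v$.

Call $v$ {\it $q$-small} if $\omega_{|v|-1}<\frac12(2q)^{-\alpha}$.
The hypotheses on $\omega$ then give $|v|>q$, and $|v|-|v'|>q$ for each $q$-small proper descendant $v'$.
The $q$-small vertices form a forest under descent.
A vertex with at most one child in this forest has more than $q$ leaves which descend from no lower $q$-small vertex.
These sets of leaves are disjoint, so there are at most $n/q$ such vertices.
In a forest, vertices with several children do not outnumber those with none.
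Hence at most $2n/q$ vertices are $q$-small.
Grouping the vertices by the least $l\geq0$ for which they are not $2^l$-small, we get
\[
\sum_v\log_2\omega_{|v|-1}^{-1}\leq\sum_{l\geq0}\frac{4n}{2^l}\bigl(1+\alpha(l+1)\bigr)=O(n).\qedhere
\]
\end{proof}

\section{The classes $u_{n,m}(C,S,X)$ and lifting of sections}

Let $C\subset S\subset X$ and $t_{jk}$ be as in Theorem \ref{main}.
Let $J\subset I$ be the ideal sheaf of $S$, and let $F$ be the flat bundle near $C$ in $X$ with transition constants $t_{jk}$.
Put
\[
L=F\otimes\cO_X(-S),\qquad J_{n,m}=J^nI^m+J^{n+1}.
\]
To prove Theorem \ref{main}, it suffices to find a frame of $L$ near $C$, that is, a nowhere vanishing section.

A system $\{w_j\}$ of local defining functions of $S$ near $C$ is {\it of order $(n,m)$} if $t_{jk}w_k/w_j-1\in J_{n,m}$ for all $j,k$.
These functions then give a cocycle with values in
\[
J_{n,m}/J_{n,m+1}=N_{S/X}|_C^{-n}\otimes N_{C/S}^{-m}.
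\]
Its class is the $(n,m)$-th Ueda class of the system, as defined in \cite[\S3.1]{K1}.

\begin{definition}\label{def}
We write $u_{n,m}(C,S,X)=0$ if systems of order $(n,m)$ exist and the class of each of them is zero.
\end{definition}

In other words, a system of order $(n,m)$ represents a frame of $L$ modulo $J_{n,m}$, and its class is the obstruction to lifting this frame modulo $J_{n,m+1}$.
One might instead ask only that some system of each order have zero class.
Under that reading $(ii)$ and $(iii)$ remain true (Remark \ref{weak}), whereas $(i)$ becomes false (\S5.1).

\begin{lemma}\label{lift}
Suppose that $u_{n,m}(C,S,X)=0$ for all $n\geq1$ and $m\geq0$.
\begin{itemize}
\item[(a)] $L$ has a formal frame $\hat w$.
\item[(b)] Every section of $\cO_X/J_{n,m}$ lifts to $\cO_X/J_{n,m+1}$.
\item[(c)] If $C$ is the zero set of a holomorphic map on a neighborhood in $S$, then every section of $\cO_X/J^n$ lifts to $\cO_X/J^{n+1}$.
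\end{itemize}
\end{lemma}

\begin{proof}
(a) There is a frame of $L$ modulo each $J^n$, hence modulo each $I^n$.
After multiplication by constants, these frames agree on $C$.
Apply the Mittag-Leffler principle.

(b) Trivialize $L$ modulo $J^{n+1}$ by a system of order $(n+1,0)$.
A section of $\cO_X/J_{n,m}$ is constant on $C$, and after adding a constant we may suppose that it is non-zero there.
It is then a frame of $L$ modulo $J_{n,m}$, so it lifts.

(c) The obstruction lies in $H^1(\cG)$, where $\cG=J^n/J^{n+1}$ is a coherent sheaf on $S$.
By (b), its image in $H^1(\cG/I^m\cG)=H^1(J^n/J_{n,m})$ is zero for every $m$.
It therefore vanishes, by Theorem \ref{grauert} applied on $S$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{From formal functions to holomorphic functions}

\begin{proposition}\label{fibre}
If a compact submanifold $C$ of a complex manifold $Y$ is cut out by formal functions $\hat f^1,\dots,\hat f^p$, then it is the zero set of a holomorphic map from a neighborhood of $C$ to $\bC^p$.
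\end{proposition}

\begin{proof}
By Borel's lemma and a partition of unity, there is a smooth map $f\colon W\to\bC^p$, on a neighborhood $W$ of $C$, whose Taylor series along $C$ is $\hat f$.
Then $\db f$ vanishes to infinite order on $C$.
Since $I^N\subset(\hat f)+I^{N+1}$, we may shrink $W$ so that $|f|\geq{\rm const}\cdot{\rm dist}(\cdot,C)^N$ with a positive constant.

Let $\cA$ be the graded commutative algebra obtained from the smooth $(0,*)$-forms on $W$ by adjoining odd variables $\theta_1,\dots,\theta_p$ of degree $-1$, with $\db\theta_i=0$.
For a $p$-tuple $a$ of elements of degree $q-1$, let $\iota_a=\sum a^i\,\partial/\partial\theta_i$.
This is a derivation of degree $q$, and $[\db,\iota_a]=\iota_{\db a}$, all brackets being graded.
For a $p$-tuple $\Phi$ of degree $0$, put $D_\Phi=\db+\iota_\Phi$ and consider the equation
\begin{equation}\label{eq}
\db\Phi+\iota_\Phi\Phi=0.
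\end{equation}
It is equivalent to $D_\Phi^2=0$, since $D_\Phi^2$ is a derivation which kills forms and sends $\theta_i$ to $D_\Phi\Phi^i$.
We shall find a convergent family of solutions, with parameter $s\in\bC^p$, whose $\theta$-free part is $f-s+O(|s|^2)$.

\smallskip
{\it Step 1: a formal family.}
On $W\setminus C$, define formal power series in $s$ by
\[
\sigma=\frac{\sum\bar f^i\theta_i}{\sum\bar f^i(f^i-s^i)},\qquad
c=\frac1{1+\db\sigma},\qquad \eta=c\sigma,\qquad
\Phi=f-s-\eta\,\db f.
\]
Here $\db\sigma$ is nilpotent.
Each coefficient of $\eta$, and each of its derivatives, grows at most like a power of $1/{\rm dist}(\cdot,C)$.
So the coefficients of $\Phi$ extend smoothly to $W$.
The $\theta$-free part of $\Phi$ is $f-s$.

Put $\mu=\iota_{\db f}\sigma$.
From $\iota_{f-s}\sigma=1$ we get $\iota_{f-s}\db\sigma=\mu$.
Using $\sigma^2=0$, we find
\[
\db\eta=1-c,\qquad\iota_{f-s}\eta=c+c^2\sigma\mu,\qquad\eta\,\iota_{\db f}\eta=c^2\sigma\mu.
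\]
Therefore $D_\Phi\eta=1$, and $D_\Phi\Phi=\db f-(D_\Phi\eta)\,\db f=0$.
By continuity, $\Phi$ solves (\ref{eq}) on all of $W$.

\smallskip
{\it Step 2: finiteness.}
Let $D_0$ and $\eta_0$ be the values of $D_\Phi$ and $\eta$ at $s=0$.
On derivations $\xi=\iota_a$, put $\delta\xi=[D_0,\xi]$.
Then $\delta^2=0$.
In terms of the coefficients $a$, the bracket of two such derivations is a pointwise bilinear operation, and $\delta=\db+B$ with $B$ smooth of order zero.

Fix a smoothly bounded neighborhood $\Omega\Subset W$ of $C$ and an integer $\nu>\dim_{\bC}Y+1$.
The Sobolev space $L^2_\nu(\Omega)$ is then an algebra of $C^1$ functions.
Let $\fg^q$ be the Hilbert space of all $\xi=\iota_a$ of degree $q$ such that $\xi$ and $\delta\xi$ have coefficients in $L^2_\nu(\Omega)$.
Both $\delta$ and the bracket are bounded on $\fg$.
Let $Z^q\subset\fg^q$ be the kernel of $\delta$.
We claim that {\it $\delta\fg^{q-1}$ is closed and of finite codimension in $Z^q$.}

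Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $C$, and put $\kappa=(1-\chi)\eta_0$.
For $\xi\in Z^q$, the element
\[
\xi'=\xi-\delta(\kappa\xi)=(1-D_0\kappa)\,\xi
\]
is supported in ${\rm supp}\,\chi$, because $D_0\eta_0=1$.
The Dolbeault complex is elliptic, so there are properly supported pseudodifferential operators $P$ and $R$ of order $-1$ on $W$ with $\db P+P\db=1-R$.
(For $P$, take $\db^*$ composed with a parametrix of the Laplacian.)
As $\db\xi'=-B\xi'$, we have
\[
T\xi:=\xi'-\delta P\xi'=(R-PB-BP)\,\xi'.
\]
The right side gains one derivative, so $T\colon Z^q\to Z^q$ is compact by Rellich's lemma.
Thus $(1-T)Z^q$ is closed and of finite codimension.
It is contained in $\delta\fg^{q-1}$, which proves the claim.

\smallskip
{\it Step 3: a convergent family.}
For $\xi\in\fg^1$, the equation $(D_0+\xi)^2=0$ reads
\[
Q(\xi):=\delta\xi+\tfrac12[\xi,\xi]=0.
\]
Step 1 gives a formal solution $\hat\xi=D_\Phi-D_0=\sum_{|\beta|\geq1}\xi_\beta s^\beta$.
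Its linear coefficients lie in $Z^1$.
Choose a finite-dimensional subspace $H\subset Z^1$ which contains them and satisfies $Z^1=H+\delta\fg^0$.
Let $M$ be the orthogonal complement of $Z^1$ in $\fg^1$.

For $\gamma\in\fg^0$, applying $\exp({\rm ad}\,s^\beta\gamma)$ to $D_0+\hat\xi$ gives another formal solution.
This subtracts $\delta\gamma$ from $\xi_\beta$, and otherwise changes only terms of degree greater than $|\beta|$.
By induction on $|\beta|\geq2$, we may therefore suppose that all $\xi_\beta$ lie in $H\oplus M$, the linear terms being unchanged.

Let $\Pi$ be the orthogonal projection of $\fg^2$ onto the closed subspace $\delta\fg^1$.
The map $\delta\colon M\to\delta\fg^1$ is an isomorphism.
By the implicit function theorem, the solutions of $\Pi Q=0$ near $0$ in $H\oplus M$ form the graph of a holomorphic map $t\mapsto\zeta(t)$ from a neighborhood of $0$ in $H$ to $M$.
The same uniqueness holds, degree by degree, for formal solutions.
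So $\hat\xi=\hat t+\zeta(\hat t)$ for some $\hat t\in H[[s]]$.

The scalar components of $Q(t+\zeta(t))$ generate an ideal in the Noetherian ring of convergent series on $H$, and $\hat t$ is a formal zero of this ideal.
Theorem \ref{artin} gives a convergent zero $t(s)$ which agrees with $\hat t$ to first order.
Then $\xi(s)=t(s)+\zeta(t(s))$ is a convergent solution of $Q=0$ which agrees with $\hat\xi$ to first order.

\smallskip
{\it Step 4: the holomorphic map.}
Write $D_0+\xi(s)=D_{\Psi(s)}$, and let $\psi(x,s)$ be the $\theta$-free part of $\Psi(s)$.
It is a $\bC^p$-valued function of class $C^1$, holomorphic in $s$, and
\[
\psi(x,s)=f(x)-s+O(|s|^2).
\]
The $\theta$-free part of (\ref{eq}) says that $\db_x\psi=-\sum\psi^i\,(\partial\Psi/\partial\theta_i)|_{\theta=0}$.
Hence $\db_x\psi=0$ wherever $\psi=0$.
By the implicit function theorem, there is a $C^1$ map $g$ near $C$ with $g|_C=0$ and $\psi(x,g(x))=0$.
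Applying $\db$ gives $(\partial\psi/\partial s)\,\db g=0$, so $g$ is holomorphic.
Finally, if $g(x)=0$, then $f(x)=\psi(x,0)=0$, so $x\in C$.
\end{proof}

\subsection{Proof of Theorem \ref{main} $(i)$ and $(iii)$}

Choose $\ell\geq1$ such that $F^\ell$ is trivial and, in case $(i)$, $N_{C/S}^\ell$ is trivial too.
Then $J^\ell/J^{\ell+1}\cong\cO_S$ near $C$.

We first show that $C$ is the zero set of a holomorphic map $g$ on a neighborhood in $S$.
In case $(iii)$, the Remmert reduction contracts $C$ to a point and is injective elsewhere \cite{G2}, and we compose it with a local embedding.
In case $(i)$, take a nowhere vanishing section of the trivial bundle $J_{\ell,\ell}/J_{\ell,\ell+1}$.
By Lemma \ref{lift} (b), it lifts successively to $J^\ell/J_{\ell,m}\cong\cO_S/I^m\cO_S$ for all $m>\ell$.
The result is a formal function on $S$ which vanishes to order exactly $\ell$ at every point of $C$.
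Proposition \ref{fibre}, applied on $S$, gives $g$.

By Lemma \ref{lift} (c), the components of $g$ and a generator of $J^\ell/J^{\ell+1}$ extend to formal functions on $X$.
These cut out $C$, because $I^N\subset(g)+J$ implies $I^{N\ell}\subset(g)+J^\ell$.
By Proposition \ref{fibre}, Theorem \ref{grauert} now applies on $X$.
It gives a holomorphic section of $L$ which agrees on $C$ with the formal frame $\hat w$.
This section is a frame near $C$.\qed

\subsection{Proof of Theorem \ref{main} $(ii)$}

Regard $\hat w$ as a formal section of $F$.
Condition $(*)$ and the Mittag-Leffler principle give a second formal section $\hat z$ of $F$ such that $\hat y=(\hat z,\hat w)$ generates $F\otimes I/I^2$.
Its local expressions satisfy $\hat y_j=t_{jk}\hat y_k$.
We show that $\hat y$ converges, so that $\hat w$ is a holomorphic frame of $L$.

Take coordinates $(x_j,y_j)$ near $\overline{U_j}$ in $X$ with $y_j\equiv\hat y_j$ modulo $I^2$, and regard $x_j$ as a retraction onto $C$.
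Formal inversion gives
\[
y_j=\varphi_j(x_j,\hat y_j),\qquad
\varphi_j(x,s)=\sum_{|\beta|\geq1}\varphi_{j,\beta}(x)s^\beta=s+O(|s|^2),
\]
where the $\bC^2$-valued coefficients are holomorphic near $\overline{U_j}$.
Put $A(s)=\sum\|\varphi_\beta\|s^\beta$, using the maximum norm on $\bC^2$.

There is $\rho>0$ such that, for all $x\in U_j\cap U_k'$, the bidisc $\{x_j=x,\ |y_j|\leq\rho\}$ lies in the $k$-th chart, over $U_k$.
On this bidisc write
\[
t_{jk}y_k=y_j+a(y_j),\qquad\varphi_{k,\beta}(x_k)=\varphi_{k,\beta}(x)+b_\beta(y_j).
\]
Here $a$ vanishes to second order at $0$ and is bounded by a constant $K_0$ independent of $x$.
Also $b_\beta(0)=0$ and $|b_\beta|\leq2\|\varphi_\beta\|$.
In the formal coordinate $s=\hat y_j$ on the bidisc, the identity $y_k=\varphi_k(x_k,t_{jk}^{-1}\hat y_j)$ becomes
\[
\sum_\beta\bigl(\varphi_{j,\beta}-t_{jk}^{1-|\beta|}\varphi_{k,\beta}\bigr)(x)\,s^\beta
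=-a(\varphi_j(x,s))+\sum_\beta t_{jk}^{1-|\beta|}\,b_\beta(\varphi_j(x,s))\,s^\beta.
\]
By Cauchy's inequalities, the right side is dominated coefficientwise by
\[
K_0\sum_{l\geq2}(2A/\rho)^l+2A\sum_{l\geq1}(2A/\rho)^l.
\]
Put $\omega_n=d(\cO_C,F|_C^n)$.
By Lemma \ref{ueda}, there is $K$ such that $\omega_{|\beta|-1}\|\varphi_\beta\|$ is at most the coefficient of $s^\beta$ in $\sum_{l\geq2}(KA)^l$ whenever $|\beta|\geq2$.
Summing over $|\beta|=n$, we see that Lemma \ref{siegel} applies to $A(t,t)$.
Thus each $\varphi_j$ converges, and so does its inverse $\hat y_j$.\qed

\begin{remark}\label{weak}
In case $(ii)$ we used only the existence of systems of all orders.
This also suffices in case $(iii)$, where Lemma \ref{lift} (c) can be replaced as follows.

Put $\cO_n=\cO_X/J^{\ell n}$.
As $g$ is injective off $C$, its higher direct images are supported at $0$.
So $H^q$ has finite dimension, for $q\geq1$, on coherent sheaves on $S$, and hence on $J/J^\ell$ and on each $\cO_n$.
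The $\ell$-th power of a system of high order is a section $v$ of $\cO_{n+1}$ which generates $J^\ell$.
It gives an exact sequence
\[
0\to\cO_n\xrightarrow{\,v\,}\cO_{n+1}\to\cO_1\to0.
\]
Thus the cokernel of $H^0(\cO_{n+1})\to H^0(\cO_1)$ embeds in the kernel of the endomorphism $v$ of $H^1(\cO_n)$.
That kernel has the same dimension as the cokernel of $v$.
Factoring $v$ through $\cO_{n-1}$ bounds this dimension by $\dim H^1(\cO_1)+\dim H^2(\cO_1)$, independently of $n$.

Hence the functions on $S$ which extend modulo every $J^n$ form a subspace of finite codimension.
It contains $P_i(g^i)$ for some non-zero polynomials $P_i$ with $P_i(0)=0$, and near $C$ these functions still have common zero set $C$.
By the Mittag-Leffler principle, they agree modulo $J+I^N$ with formal functions on $X$, for any given $N$.
For large $N$, those formal functions and $\hat w^\ell$ cut out $C$, and we conclude as in \S4.2.
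\end{remark}

\section{Counterexamples and proof of Corollary \ref{cor}}

\subsection{Suspensions of a Jordan block}

We use Ueda's suspension construction \cite[\S5.4]{U}.
Jordan blocks are a known cause of divergence in linearization problems (\cite{Y}, \cite{DG}).
The argument with a parameter below is that of Il'yashenko \cite{I} and P\'erez-Marco \cite{P}.

Let $\lambda=e^{2\pi i\sqrt2}$ or $\lambda=1$.
For $\tau\in\bC$, define a germ of automorphism of $(\bC^2,0)$ by
\[
h_\tau(z,w)=\lambda\cdot\bigl(z+w,\ we^{\tau wa(z)}\bigr),\qquad a(z)=\sum_{n\geq0}\frac{z^n}{\sqrt{n!}}.
\]
Let $X_\tau$ be the quotient of the germ of $\bC^*\times\bC^2$ along $\bC^*\times\{0\}$ by $(x,z,w)\mapsto(2x,h_\tau(z,w))$.
It contains the hypersurface $S=\{w=0\}$ and the elliptic curve $C=\{z=w=0\}$.
The bundle $N_{S/X_\tau}$ is flat, and both $N_{S/X_\tau}|_C$ and $N_{C/S}$ are the flat bundle $N$ with multiplier $\lambda$.

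\begin{proposition}\label{example}
For either value of $\lambda$, systems of all orders exist for every $\tau$, but for some $\tau$ the bundle $\cO_{X_\tau}(S)$ is flat on no neighborhood of $C$.
\end{proposition}

\begin{proof}
A function $v=we^{\psi(z,w)}$ satisfies $v\circ h_\tau=\lambda v$ exactly when
\begin{equation}\label{coh}
\psi\circ h_\tau-\psi=-\tau wa(z).
\end{equation}
We normalize $\psi$ by $\psi(0,0)=0$ if $\lambda\neq1$, and by $\psi(0,w)=0$ if $\lambda=1$.
Write $\psi=\sum\psi_r(z)w^r$.
If $\lambda\neq1$, equation (\ref{coh}) gives $\psi_0=0$ and prescribes $\lambda^r\psi_r(\lambda z)-\psi_r(z)$ in terms of the earlier coefficients.
If $\lambda=1$, it prescribes $\psi_r'+r\tau a\psi_r$ in the same way.
In both cases there is a unique normalized formal solution, and every $\psi_r$ is entire.
For $\lambda\neq1$ this uses $|\lambda^n-1|\geq{\rm const}/n$.
Truncating the series in $w$ gives systems of all orders.

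Suppose that $\cO_{X_\tau}(S)$ is flat near $C$.
Its monodromy is then that of $N$.
So $\{w=0\}$ has a defining function $\tilde v$ near $\bC^*\times\{0\}$ with $\tilde v(2x,h_\tau(z,w))=\lambda\tilde v(x,z,w)$.
The restriction of $\tilde v/w$ to $z=w=0$ descends to $C$, and so is a non-zero constant.
Hence the constant term $v$ of the Laurent expansion of $\tilde v$ in $x$ is $w$ times a unit, and $v\circ h_\tau=\lambda v$.
We normalize $v$ by a constant factor if $\lambda\neq1$, and by composing it with the inverse of $v(0,\cdot)$ if $\lambda=1$.
This shows that $\psi$ converges.

Suppose that this happens for every $\tau$.
The part of $h_\tau$ of degree $n$ in $(z,w)$ has degree at most $n-1$ in $\tau$.
By induction from (\ref{coh}), the coefficients of $\psi$ of degree $n$ are polynomials in $\tau$ of degree at most $n$.
By Baire's theorem, they are bounded by $R^n$ on some disc of values of $\tau$, for some $R$.
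Expand these polynomials at the center of the disc and use Cauchy's inequalities.
It follows that $\dot\psi=\partial\psi/\partial\tau|_{\tau=0}$ converges.

Since $\psi=0$ at $\tau=0$, we have $\dot\psi\circ h_0-\dot\psi=-wa(z)$.
Write the part of $\dot\psi$ of degree $n+1$ as $w^{n+1}p(z/w)$.
Then
\[
\bigl(1-\lambda^{n+1}e^{d/dt}\bigr)\,p(t)=t^n/\sqrt{n!}.
\]
If $\lambda\neq1$, then $\sqrt{n!}\,p(0)$ is the $n$-th derivative of $(1-\lambda^{n+1}e^\zeta)^{-1}$ at $\zeta=0$.
For odd $n$, the partial fraction expansion gives
\[
|p(0)|=\sqrt{n!}\,\sum_{l\in\mathbb{Z}}\bigl(2\pi((n+1)\sqrt2+l)\bigr)^{-n-1}\geq\sqrt{n!}\,\pi^{-n-1}.
\]
If $\lambda=1$, then $-\sqrt{n!}\,p'(0)$ is the $n$-th Bernoulli number, so $|p'(0)|\geq\sqrt{n!}\,(2\pi)^{-n}$ for even $n$.
In both cases $\dot\psi$ diverges, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take $\lambda=e^{2\pi i\sqrt2}$, and $\tau$ as in Proposition \ref{example}.
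Then $N\in\cE_1(C)$.
Systems of all orders exist, and their classes lie in $H^1(C,N^{-n-m})=0$.
So every hypothesis of case $(ii)$ other than $(*)$ holds, and the conclusion fails.
\end{proof}

The expansions in \cite[\S4.1]{K1} treat $z_j$ as divisible by $z_k$, and the term $z+w$ in $h_\tau$ violates exactly this.
For $\lambda=1$, the bundle $N$ is trivial, and a system of order $(n+1,0)$ has zero $(n,m)$-th class for all $m$.
Thus in case $(i)$ it is not enough that the classes vanish for some system.

\subsection{Proof of Corollary \ref{cor}}

The strict transforms of two smooth quadrics through $C_0$ are the divisors of sections $f_0$ and $f_1$ of $\cO_X(S)$, where $S=\{f_0=0\}$ and $K_X^{-1}=\cO_X(2S)$.
They meet transversally along an elliptic curve $C\cong C_0$, with $\cO_X(S)|_C=N$ and $N_{C/X}=N\oplus N$.
Since $N$ has degree zero and is not torsion, $K_X^{-1}$ is not semi-ample.

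Let $F$ be the flat extension of $N$, and put $L=F\otimes\cO_X(-S)$.
As $H^1(C,N^{-n})=0$ for $n\geq1$, every section of $L|_C$ or of $F\otimes I/I^2$ lifts to a formal section of $L$ or of $F$, respectively.
This provides $\hat w$ and $\hat z$ as in \S4.3, and the argument there shows that $\cO_X(S)$ is flat near $C$.

The weights $\log(|f_0|^2+|f_1|^2)$ define a semi-positive singular metric on $\cO_X(S)$, smooth off $C$.
In flat frames near $C$, they form one plurisubharmonic function which tends to $-\infty$ along $C$.
Replace it by its regularized maximum with a sufficiently negative constant, as in \cite[\S5.2]{K1}.
The resulting metric is smooth and semi-positive, and so is its square on $K_X^{-1}$.\qed

\end{document}
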